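# A short proof of the Pieri rules for bisymmetric Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concha and Lapointe proved a Pieri rule for multiplying a bisymmetric Macdonald polynomial by $e_r(x_{m+1},\dots,x_N)$. We give a short proof, valid for all $m$, $N$ and $r$. Its main step is a one-variable identity for Hecke operators, proved by an induction of a few lines. The coefficients come out as ratios of resultants, from which the vertical-strip condition can be read off. The same method proves both evaluation symmetries and the Pieri rule for $e_r(x_1,\dots,x_m)$.

## 1. The theorem

### Notation

We work over $\mathbb Q(q,t)$. Let $N=m+n$, $A=\{1,\dots,m\}$ and $B=\{m+1,\dots,N\}$. A set $I\subseteq\{1,\dots,N\}$ has complement $I^c$ and indicator vector $1_I$. We write $x_I=(x_i)_{i\in I}$, and $\tau_I$ replaces $x_I$ by $qx_I$. Put

$$R(u,v)=\prod_{i,j}(u_i-v_j),\qquad \Delta_t(x_I)=\prod_{i<j\text{ in }I}(tx_i-x_j),\qquad \Delta_t=\Delta_t(x_A),$$

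and let $\Delta(x_I)$ be the ordinary Vandermonde product. Let $\mathcal F$ be the ring of Laurent polynomials $f(x_A\,|\,x_B)$ that are symmetric in $x_A$ and in $x_B$.

Let $s_i$ exchange $x_i$ and $x_{i+1}$. The Hecke and Cherednik operators are

$$T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad Y_i=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},$$

where $(\omega F)(x)=F(qx_N,x_1,\dots,x_{N-1})$. Let $\pi_A$ and $\pi_B$ be the idempotent multiples of $\sum_{w\in\mathfrak S_A}(-t)^{-\ell(w)}T_w$ and $\sum_{w\in\mathfrak S_B}T_w$.

A *superpartition* is a vector $\Lambda=(\Lambda_1>\dots>\Lambda_m;\ \Lambda_{m+1}\ge\dots\ge\Lambda_N)$ of nonnegative integers. Let $\Lambda^*$ and $\Lambda^\circledast$ be the decreasing rearrangements of $\Lambda$ and $\Lambda+1_A$. This identifies superpartitions with the pairs of vectors in $\mathbb Z_{\ge0}^N$ such that

$$\Lambda^\circledast=\Lambda^*+1_C\ \text{ with }|C|=m,\qquad \Lambda^*_i\ge\Lambda^\circledast_{i+1}\quad(1\le i<N).\tag{1}$$

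The elements of $C$ are the *circled rows*. The inequalities say that $\Lambda^*$ is a partition and that each circled row is the first of its length. Put

$$z_i=q^{\Lambda_i^\circledast}t^{1-i},\qquad \zeta_i=q^{\Lambda^*_i}t^{1-i},\qquad u^+_\Lambda(f)=f(z_C\,|\,z_{C^c}),\qquad u^-_\Lambda(f)=f(\zeta_C^{-1}\,|\,\zeta_{C^c}^{-1}).$$

We write $u_0^\pm$ for the evaluations attached to $\Lambda_0=(m-1,\dots,1,0;0,\dots,0)$.

The *bisymmetric Macdonald polynomial* $\mathcal P_\Lambda$ is a nonzero scalar multiple of

$$\Delta_t^{-1}\pi_A\pi_BE_\eta,\qquad \eta=(\Lambda_1,\dots,\Lambda_m,\Lambda_N,\dots,\Lambda_{m+1}),$$

where $E_\eta$ is the nonsymmetric Macdonald polynomial. The scalar will play no role.

For superpartitions $\Lambda$ and $\Omega$, we call $\Omega/\Lambda$ a *vertical $r$-strip* if

$$\Omega^\circledast=\Lambda^\circledast+1_J,\qquad \Omega^*=\Lambda^*+1_K,\qquad |J|=|K|=r.\tag{2}$$

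The set $S$ of circled rows of $\Omega$ is then given by $1_S+1_K=1_C+1_J$. The strip has *type I* if $J\cap C=\emptyset$, and *type II* if $K\subseteq C$.

**Theorem.** *The scalars $u_0^\pm(\mathcal P_\Lambda)$ are nonzero. Put $P^\pm_\Lambda=\mathcal P_\Lambda/u_0^\pm(\mathcal P_\Lambda)$ and $\gamma_r=t^{r(r+1-2N)/2}$.*

**(a)** *For $1\le r\le n$,*

$$e_r(x_B)\,P^+_\Lambda=\gamma_r\sum_\Omega\frac{R(tz_J,\zeta_{K^c})}{R(\zeta_J,\zeta_L)\,R(\zeta_K,\zeta_S)}\,P^+_\Omega ,$$

*where $\Omega/\Lambda$ runs over the vertical $r$-strips of type I and $L=(C\cup J)^c$.*

**(b)** *For all $\Lambda,\Omega$ and either sign, $u^\pm_\Omega(P^\pm_\Lambda)=u^\pm_\Lambda(P^\pm_\Omega)$.*

**(c)** *For $1\le r\le m$,*

$$e_r(x_A)\,P^+_\Lambda=q^{\binom{r+1}2}\gamma_r\sum_\Omega\frac{R(tz_J,\zeta_{K^c})}{R(\zeta_K,\zeta_M)\,R(z_J,z_{S^c})}\,P^+_\Omega ,$$

*where $\Omega/\Lambda$ runs over the vertical $r$-strips of type II and $M=C\setminus K$.*

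*Every coefficient in (a) and (c) is nonzero.*

### Previous work

These rules and symmetries are due to Concha and Lapointe [CL]. Part (a) is their main theorem together with its vertical-strip corollary. Appendix A checks that the index set and coefficients are exactly theirs. They also prove (b). For the rule in (c) they state the main steps and refer elsewhere for the details. A product formula for $u_0^\pm(\mathcal P_\Lambda)$ is known from González and Lapointe [GL]; we do not need it.

I know of no proof of (a) other than that of [CL]. Different Pieri rules have been obtained by Baratta [Ba] for nonsymmetric polynomials, by Goodberry [Go] in degree one for partially symmetric polynomials, and by Kanno, Ohkawa and Shiraishi [KOS] for supercharges acting on super Macdonald polynomials.

### What is new

The proof is new. Like [CL], it follows the classical plan of turning a difference operator into a Pieri rule by duality, which goes back to Koornwinder (see [M1, VI.6]). Each of the three steps is replaced by a shorter argument.

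| Step | In [CL] | Here |
|---|---|---|
| Difference operator | Cauchy kernels, an imported antisymmetrization identity, extraction of coefficients, and a sign computation | One induction (Lemma 1) |
| Duality | A new functional on the double affine Hecke algebra, the evaluation formula, and an imported $(q,t)\mapsto(q^{-1},t^{-1})$ identity | Restriction of Cherednik's pairing (Proposition 4) |
| Vertical strips | A case analysis and two further combinatorial lemmas | The zeros of one product (Lemma 5) |

No result of [CL] is used, and no earlier result about bisymmetric or superspace polynomials is used. Parts (a) and (b) are proved in Sections 3–5. Section 6 is needed only for (c).

## 2. Classical facts

We use the following standard facts; see [Ch], [M2], and, for type A conventions, [Mar]. Appendix B reproves (F4) and (F5) in our normalization.

**(F1)** The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$, and $\omega T_i=T_{i-1}\omega$ for $i\ge2$. The $Y_i$ commute and preserve degree. The operator $T_i$ commutes with $s_i$-invariant rational functions of $x$ and with $s_i$-invariant Laurent polynomials in $Y$.

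**(F2)** With $[k]!=\prod_{i=1}^k\frac{1-t^i}{1-t}$,

$$[m]!\,\pi_AG=\Delta_t\sum_{w\in\mathfrak S_A}w\Big(\frac G{\Delta(x_A)}\Big),\qquad [n]!\,\pi_BG=\sum_{w\in\mathfrak S_B}w\Big(G\prod_{i<j\text{ in }B}\frac{x_i-tx_j}{x_i-x_j}\Big).$$

**(F3)** The $E_\eta$ form a homogeneous basis of the polynomial ring, and $E_\eta$ specializes to $x^\eta$ at $t=1$. Moreover $Y_iE_\eta=q^{\eta_i}t^{1-\rho_i}E_\eta$, where $\rho_i$ is the rank of $\eta_i$ in decreasing order, with ties broken from left to right.

**(F4)** (Knop [Kn], Sahi [Sa].) The operator $\Psi=x_N\omega$ satisfies $Y_i\Psi=\Psi Y_{i+1}$, with the convention $Y_{N+i}=qY_i$.

**(F5)** (Cherednik [Ch].) The pairing $[F,G]=\big(F(Y^{-1})G\big)(1,t,\dots,t^{N-1})$ on Laurent polynomials is symmetric, and each $T_i$ is self-adjoint for it. If $G$ is a nonzero polynomial, then $[\,\cdot\,,G]\ne0$.

We record three immediate consequences.

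First, on $V=\Delta_t\mathcal F$ the operator $T_i$ acts as $-1$ for $i<m$ and as $t$ for $i>m$. By (F2), $\pi_A\pi_B$ is a projection onto $V$. For $h\in\mathcal F$, (F1) therefore gives operators on $\mathcal F$:

$$D^+_h=\Delta_t^{-1}\,h(qY_A\,|\,Y_B)\,\Delta_t,\qquad D^-_h=\Delta_t^{-1}\,h(Y_A^{-1}\,|\,Y_B^{-1})\,\Delta_t .$$

Second, for the composition $\eta$ attached to $\Lambda$ we have $\{\rho_i:i\in A\}=C$. Hence (F3) gives

$$D_h^\pm\mathcal P_\Lambda=u^\pm_\Lambda(h)\,\mathcal P_\Lambda.\tag{3}$$

Setting $t=1$ shows that $\pi_A\pi_BE_\eta\neq0$, so $\mathcal P_\Lambda\ne0$. The polynomial $\mathcal P_{\Lambda_0}$ has degree $0$, so $D^\pm_h1=u_0^\pm(h)$.

Third, let $J_0$ consist of the last $r$ elements of $B$, and let $L_0=B\setminus J_0$. If $H$ is symmetric in $x_{L_0}$ and in $x_{J_0}$, then

$$\binom nr_{\!t}\,\pi_BH(x_{L_0},x_{J_0})=\sum_{\substack{L\sqcup J=B\\|J|=r}}\frac{R(tx_J,x_L)}{R(x_J,x_L)}\,H(x_L,x_J).\tag{4}$$

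To see this, sum first over $\mathfrak S_{L_0}\times\mathfrak S_{J_0}$ in (F2), and use the case $G=1$ of (F2) for each factor.

## 3. The difference operator

**Lemma 1.** *Let $p(u)$ be a polynomial of degree at most $k$ whose coefficients are rational functions symmetric in $x_1,\dots,x_{k+1}$. They may also involve other variables. Then*

$$t^k\,T_1^{-1}\cdots T_k^{-1}\big[\Delta_t(x_1,\dots,x_k)\,p(x_{k+1})\big]=\Delta_t(x_2,\dots,x_{k+1})\,p(tx_1).$$

*Proof.* For $k=0$ the polynomial $p$ is constant in $u$, and there is nothing to prove. For $k\ge1$ put $y=x_{k+1}$ and $\Pi(u)=\prod_{i=1}^k(tx_i-u)$. Since

$$tT_k^{-1}=\frac{tx_k-y}{x_k-y}\,s_k-\frac{tx_k-x_k}{x_k-y},$$

this operator sends $\Delta_t(x_1,\dots,x_k)\,p(y)$ to $\Delta_t(x_1,\dots,x_{k-1})\,b(x_k)$, where

$$b(u)=\frac{\Pi(y)\,p(u)-\Pi(u)\,p(y)}{u-y}.$$

This is a polynomial in $u$ of degree at most $k-1$, with coefficients symmetric in $x_1,\dots,x_k$. By induction, the remaining operators produce $\Delta_t(x_2,\dots,x_k)\,b(tx_1)$. Since $\Pi(tx_1)=0$, we have $b(tx_1)=p(tx_1)\prod_{i=2}^k(tx_i-y)$. ∎

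The next lemma is the usual first step in deriving Macdonald's operators from Cherednik's.

**Lemma 2.** *Let $I=\{a,\dots,b\}$ be $A$ or $B$, and let $\epsilon=-1$ or $\epsilon=t$ respectively. Put*

$$Z=T_b\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{a-1}^{-1},\qquad c_j=t^{j-N}\epsilon^{a+b-2j}.$$

*Then $e_r(Y_I)F=e_r(c_a,\dots,c_b)\,\pi_IZ^rF$ for all $F\in V$.*

*Proof.* For $j\in I$ we have

$$Y_j=t^{j-N}\,T_j\cdots T_{b-1}\,Z\,T_a^{-1}\cdots T_{j-1}^{-1}.$$

Also $ZT_i=T_{i-1}Z$ for $a<i<b$. Take $j_1<\dots<j_r$ in $I$, and substitute this expression for $Y_{j_k}$ in $\pi_IZ^{k-1}Y_{j_k}\cdots Y_{j_r}F$.

Each factor $T_i$ has $i\ge j_k\ge a+k-1$. So it moves left through $Z^{k-1}$ and is absorbed by $\pi_I$ as the scalar $\epsilon$. Each factor $T_i^{-1}$ has $i<j_k$. So it commutes with the later $Y$'s and acts on $F$ as $\epsilon^{-1}$. Thus

$$\pi_IZ^{k-1}Y_{j_k}\cdots Y_{j_r}F=c_{j_k}\,\pi_IZ^kY_{j_{k+1}}\cdots Y_{j_r}F.$$

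Apply this for $k=1,\dots,r$ and sum over $j_1<\dots<j_r$. The result follows because $e_r(Y_I)F=\pi_Ie_r(Y_I)F$. ∎

**Proposition 3.** *For $f\in\mathcal F$ and $1\le r\le n$,*

$$D^+_{e_r(x_B)}f=\gamma_r\sum_{\substack{L\sqcup J=B\\|J|=r}}\frac{R(tx_J,x_L)}{R(x_J,x_L)}\ \tau_J\sum_{\substack{S\sqcup K=A\cup J\\|K|=r}}\frac{R(tx_J,x_S)}{R(x_K,x_S)}\,f(x_S\,|\,x_{S^c}).\tag{5}$$

*Proof.* With new variables $y=(y_1,\dots,y_n)$, form the symmetric Lagrange interpolant (compare [ChL])

$$\hat f(x;y)=\sum_{|S|=m}\frac{R(y,x_S)}{R(x_{S^c},x_S)}\,f(x_S\,|\,x_{S^c}).$$

It is symmetric in all of $x_1,\dots,x_N$. It is also a symmetric polynomial in $y$, of degree at most $m$ in each $y_j$. Finally $\hat f(x;x_B)=f$, because only the term $S=A$ survives.

Let $Z=\omega T_1^{-1}\cdots T_m^{-1}$. We claim that

$$(t^mZ)^k(\Delta_tf)=\Delta_t\cdot\tau_J\big[\hat f(x;x_L,tx_J)\big]\qquad(0\le k\le n),\tag{6}$$

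where $J$ consists of the last $k$ elements of $B$ and $L=B\setminus J$. This holds for $k=0$.

Suppose it holds for some $k<n$. The right side is $\Delta_t$ times a polynomial of degree at most $m$ in the argument $y_1=x_{m+1}$, with coefficients symmetric in $x_1,\dots,x_{m+1}$. By Lemma 1, the operator $t^mT_1^{-1}\cdots T_m^{-1}$ replaces that argument by $tx_1$, and replaces $\Delta_t$ by $\Delta_t(x_2,\dots,x_{m+1})$. Then $\omega$ sends $x_1$ to $qx_N$ and lowers every other index by one. By the two symmetries of $\hat f$, this is (6) for $k+1$.

For $I=B$, the constant in Lemma 2 is $e_r(1,t^{-1},\dots,t^{1-n})=t^{mr}\gamma_r\binom nr_t$. So (6) and (4) give

$$D^+_{e_r(x_B)}f=\gamma_r\sum_{\substack{L\sqcup J=B\\|J|=r}}\frac{R(tx_J,x_L)}{R(x_J,x_L)}\,\tau_J\big[\hat f(x;x_L,tx_J)\big].$$

In $\hat f(x;x_L,tx_J)$, the factor $R(x_L,x_S)$ kills the terms in which $S$ meets $L$. In the other terms $S^c=L\sqcup K$, and this factor cancels against the denominator. This gives (5). ∎

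## 4. Duality

Fix a sign and omit it from the notation.

**Proposition 4.** *We have $u_0(\mathcal P_\Lambda)\ne0$. There is a symmetric bilinear form on $\mathcal F$ such that*

$$\langle f,hg\rangle=\langle D_hf,g\rangle,\qquad \langle f,P_\Lambda\rangle=u_\Lambda(f),\tag{7}$$

*and $\langle\,\cdot\,,g\rangle\neq0$ for every nonzero polynomial $g\in\mathcal F$.*

*Proof.* We first construct a form with

$$\langle hf,g\rangle=\langle f,D_hg\rangle,\qquad\langle f,hg\rangle=\langle D_hf,g\rangle.\tag{8}$$

By (F5), multiplication by $x_i$ in either argument of $[\,\cdot,\cdot\,]$ is adjoint to $Y_i^{-1}$ in the other. For the sign $-$, we can therefore take $\langle f,g\rangle=[\Delta_tf,\Delta_tg]$.

For the sign $+$, let $\kappa$ be the involution $x_i\mapsto x_{N+1-i}^{-1}$, and put $U=\kappa\Psi^m$. Direct substitution gives

$$U(\Delta_tf)=q^{\binom m2}(x_1\cdots x_m)^{-m}\,\Delta_t\cdot f(qx_A^{-1}\,|\,x_B^{-1}).\tag{9}$$

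In particular $UV=V$. From $\kappa T_i\kappa=T_{N-i}$ and $\kappa\omega\kappa=\omega^{-1}$ we get $Y_i^{-1}\kappa=t^{N-1}\kappa Y_{N+1-i}$. By (F4), $Y_i^{-1}U=t^{N-1}UY_{N+m+1-i}$, and hence

$$h(t^{1-N}Y^{-1})\,U=U\,h(qY_A\,|\,Y_B)\qquad(h\in\mathcal F).\tag{10}$$

Define $\langle f,g\rangle=[\,U(\Delta_tf),\ \Delta_t\cdot g(t^{1-N}x)\,]$. The first identity in (8) follows from (9), since $D_h$ preserves degree. The second follows from (10).

Now take either sign. The projection $\pi_A\pi_B$ onto $V$ is self-adjoint. So by (F5), a nonzero polynomial in $V$ pairs nontrivially with some element of $V$. This gives the stated nondegeneracy.

From (8) and $D_h1=u_0(h)$ we get $\langle1,h\rangle=\langle h,1\rangle=u_0(h)\langle1,1\rangle$. Therefore

$$\langle f,g\rangle=\langle1,D_fg\rangle=u_0(D_fg)\,\langle1,1\rangle=\langle D_fg,1\rangle=\langle g,f\rangle.$$

In particular, (3) gives $\langle f,\mathcal P_\Lambda\rangle=u_\Lambda(f)\,u_0(\mathcal P_\Lambda)\,\langle1,1\rangle$. By nondegeneracy, the last two factors are nonzero. Rescale the form so that $\langle1,1\rangle=1$. ∎

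Part (b) follows at once:

$$u_\Omega(P_\Lambda)=\langle P_\Lambda,P_\Omega\rangle=\langle P_\Omega,P_\Lambda\rangle=u_\Lambda(P_\Omega).$$

## 5. Proof of the main theorem

**Lemma 5.** *Let $J,K$ be $r$-sets such that $1_C+1_J-1_K$ is the indicator vector of a set $S$. Then (2) defines a superpartition $\Omega$ if and only if $R(tz_J,\zeta_{K^c})\ne0$.*

*Proof.* The inequality $\Omega^*_i\ge\Omega^\circledast_{i+1}$ of (1) fails exactly when $\Lambda^*_i=\Lambda^\circledast_{i+1}$, $i+1\in J$ and $i\notin K$. The factor $tz_j-\zeta_i$ vanishes exactly when $j=i+1$ and $\Lambda_i^*=\Lambda^\circledast_{i+1}$. ∎

*Proof of (a).* Evaluate (5) at $(x_A\,|\,x_B)=(z_C\,|\,z_{C^c})$, labelling each variable by its row. The sums then run over $L\sqcup J=C^c$ and $S\sqcup K=C\cup J$. No denominator vanishes, because different rows carry different powers of $t$.

We have $z_i=\zeta_i$ for $i\in J\cup L$. After the shift $\tau_J$, the variable in each row $i\in C\cup J$ has the value $q\zeta_i$. Since $K^c=L\sqcup S$, we obtain

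$$u^+_\Lambda\big(D^+_{e_r(x_B)}f\big)=\gamma_r\sum_{J,K}\frac{R(tz_J,\zeta_{K^c})}{R(\zeta_J,\zeta_L)\,R(\zeta_K,\zeta_S)}\ f(q\zeta_S\,|\,q\zeta_K,\zeta_L).$$

By Lemma 5, the nonzero coefficients correspond exactly to the vertical $r$-strips $\Omega/\Lambda$ of type I. Call them $c_\Omega$, including the factor $\gamma_r$. For such a strip, the value of $f$ on the right is $u^+_\Omega(f)$. So by (7), for every $f\in\mathcal F$,

$$\big\langle f,\ e_r(x_B)P^+_\Lambda\big\rangle=u^+_\Lambda\big(D^+_{e_r(x_B)}f\big)=\sum_\Omega c_\Omega\,u_\Omega^+(f)=\Big\langle f,\ \sum_\Omega c_\Omega P^+_\Omega\Big\rangle .\tag{11}$$

Nondegeneracy gives (a). ∎

## 6. The second Pieri rule

Part (c) comes from reading Lemma 1 backwards. Take $I=A$ in Lemma 2, so that $Z=T_m\cdots T_{N-1}\omega$ and the constant is $(-1)^{r(m-r)}\gamma_r\binom mr_t$. Moving the $\omega$'s to the right and reordering commuting factors gives

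$$Z^r=W_mW_{m+1}\cdots W_{N-1}\,\omega^r,\qquad W_i=T_iT_{i-1}\cdots T_{i-r+1}.$$

Let $p$ have degree at most $r$, with coefficients symmetric in $x_{i-r+1},\dots,x_{i+1}$. Lemma 1, with $k=r$ and shifted indices, says that

$$W_i\big[\Delta_t(x_{i-r+2},\dots,x_{i+1})\,p(x_{i-r+1})\big]=t^r\Delta_t(x_{i-r+1},\dots,x_i)\,p(x_{i+1}/t).\tag{12}$$

Let $M=\{1,\dots,m-r\}$ and $K=A\setminus M$. Writing $S=M\cup J$, define

$$\check f(y_1,\dots,y_n)=\sum_{\substack{J\subseteq M^c\\|J|=r}}\frac{R(x_J,y)}{R(x_J,x_{S^c})}\,R(qtx_J,x_M)\,f(qx_J,x_M\,|\,x_{S^c}).$$

This has degree at most $r$ in each $y_j$, with coefficients symmetric in $x_M$ and in $x_{M^c}$. At $y=(x_{m-r+1},\dots,x_{N-r})$ only one term survives, so

$$\omega^r(\Delta_tf)=q^{\binom r2}\Delta_t(x_M)\,\Delta_t(x_{N-r+1},\dots,x_N)\,\check f(x_{m-r+1},\dots,x_{N-r}).$$

Applying (12) for $i=N-1,\dots,m$ gives

$$Z^r(\Delta_tf)=q^{\binom r2}t^{rn}\,\Delta_t(x_M)\,\Delta_t(x_K)\,\check f(x_B/t).$$

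For $H$ symmetric in $x_M$ and in $x_K$, the argument for (4), now using $\pi_A\Delta_t=\Delta_t$, gives

$$\binom mr_{\!t}\pi_A\big[\Delta_t(x_M)\Delta_t(x_K)H(x_M,x_K)\big]=\Delta_t\sum_{\substack{M'\sqcup K'=A\\|K'|=r}}\frac{H(x_{M'},x_{K'})}{R(x_{M'},x_{K'})}.$$

The sign $(-1)^{r(m-r)}$ exchanges the two arguments of this resultant. Including the factor $q^r$ from $e_r(qY_A)$, we get

$$D^+_{e_r(x_A)}f=q^{\binom{r+1}2}\gamma_r\sum_{\substack{M\sqcup K=A\\|K|=r}}\ \sum_{\substack{J\subseteq M^c\\|J|=r}}\frac{R(qtx_J,x_M)\,R(tx_J,x_B)}{R(x_K,x_M)\,R(x_J,x_{S^c})}\,f(qx_J,x_M\,|\,x_{S^c}).$$

Now apply $u^+_\Lambda$. Since $z_C=q\zeta_C$, $z_{C^c}=\zeta_{C^c}$ and $K^c=M\sqcup C^c$, the coefficient becomes the one in (c). By Lemma 5 it is nonzero exactly for the strips of type II, and then $f(qz_J,z_M\,|\,z_{S^c})=u_\Omega^+(f)$. The argument in (11) finishes the proof. ∎

## Appendix A. Agreement with the statement in [CL]

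This appendix only translates notation.

**Index set.** In [CL], $w$ is a permutation sorting both $\Lambda$ and $\Lambda+1_A$, and $u^+_\Lambda$ substitutes $x_i=z_{w(i)}$. Their sum runs over the $\Omega$ for which there are an $r$-set $J'\subseteq B$ and a permutation $\sigma$ such that:

- $\sigma(\Omega+1_A)=\Lambda+1_A+1_{J'}$;
- $\sigma(A)\subseteq A\cup J'$;
- $w\sigma$ sorts both $\Omega$ and $\Omega+1_A$.

Put $J=w(J')$, which is disjoint from $C=w(A)$. Applying $w$ shows that $\Omega^\circledast=\Lambda^\circledast+1_J$, and that the circled rows $S=w\sigma(A)$ of $\Omega$ lie in $C\cup J$. So $\Omega/\Lambda$ is a strip of type I, with $K=(C\cup J)\setminus S$. Conversely, given such a strip, take $J'=w^{-1}(J)$ and any $\sigma$ satisfying the third condition.

**Coefficients.** Now write $J$ for $J'$, and put $L=B\setminus J$, $S=\sigma(A)$, $O=A\cap S$, $X=A\setminus S$ and $Q=S\setminus A$. Let $\tilde R$ denote $R$ with the factors having equal indices omitted. In [CL] the coefficient of $P^+_\Omega$ is the value under $u^+_\Lambda$ of

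$$\frac{C_{J,\sigma}}{\Delta_t}=\gamma_r\frac{R(tx_J,x_L)}{R(x_J,x_L)}\,\tau_J\!\left[\frac{\tilde R(tx_J,x_S)}{\tilde R(x_J,x_S)}\,\Phi(\sigma)\,\frac{\sigma\Delta(x_A)}{\Delta(x_A)}\right],$$

where

$$\Phi(\sigma)=(-1)^{\binom{|Q|}2+\alpha+\beta}\,\frac{\Delta(x_X)\Delta(x_Q)}{R(x_X,x_Q)}\prod_{j\in Q}(t-1)x_j .$$

Here $\alpha$ counts the pairs $i<j$ in $X\times O$, and $\beta$ counts the inversions of $\sigma$ on $A$. We have

$$\Delta(x_A)=(-1)^\alpha\Delta(x_O)\Delta(x_X)R(x_O,x_X),\qquad \sigma\Delta(x_A)=(-1)^\beta\Delta(x_O)\Delta(x_Q)R(x_O,x_Q).$$

Since $|X|=|Q|$, it follows that

$$\Phi(\sigma)\frac{\sigma\Delta(x_A)}{\Delta(x_A)}=\frac{\tilde R(x_Q,x_S)}{R(x_X,x_S)}\prod_{j\in Q}(t-1)x_j .$$

The last product supplies the factors omitted from $\tilde R(tx_J,x_S)$. So the bracket equals $R(tx_J,x_S)/R(x_K,x_S)$ with $K=X\cup(J\setminus Q)$, and $C_{J,\sigma}/\Delta_t$ is the coefficient in (5). Multiplying (a) by $u_0^+(\mathcal P_\Lambda)$ gives the main theorem as stated in [CL].

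## Appendix B. Proofs of (F4) and (F5)

We use the relations $T_ix_iT_i=tx_{i+1}$, $T_iY_{i+1}T_i=tY_i$ and $\omega^2T_1=T_{N-1}\omega^2$, which follow directly from the definitions.

**(F4).** We have

$$Y_N\Psi=t^{1-N}\omega x_1T_1\cdots T_{N-1}\omega=q\Psi Y_1,\qquad Y_{N-1}\Psi=x_NT_{N-1}^{-1}\omega^2T_2^{-1}\cdots T_{N-1}^{-1}=\Psi Y_N.$$

The other cases follow by descending induction, since $T_i\Psi=\Psi T_{i+1}$ for $i\le N-2$.

**(F5).** Let $\mathrm{ev}$ be evaluation at $(1,t,\dots,t^{N-1})$. Then $\mathrm{ev}\circ T_i=t\,\mathrm{ev}$ and $[F,1]=\mathrm{ev}F$.

By (F1), it suffices to check $[T_iF,G]=[F,T_iG]$ for $F=1$ and $F=x_i$. The first case is clear. The second follows from $T_i(x_i)=x_{i+1}$ and $T_iY_i^{-1}T_i=tY_{i+1}^{-1}$.

The operator $\Gamma=x_NT_{N-1}^{-1}\cdots T_1^{-1}=t^{1-N}\Psi Y_1^{-1}$ satisfies $\mathrm{ev}\circ\Gamma=\mathrm{ev}$. So (F4) gives $[F,\Gamma G]=[\omega^{-1}F,G]$. Since $x_N=\Gamma T_1\cdots T_{N-1}$, we get $[F,x_iG]=[Y_i^{-1}F,G]$ for $i=N$, and then for all $i$ by descending induction. Hence $[F,G]=[G(Y^{-1})F,1]=[G,F]$.

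Finally, $[F,E_\eta]$ equals $\mathrm{ev}E_\eta$ times the value of $F$ at the point $(q^{-\eta_i}t^{\rho_i-1})_i$. These points are distinct, and $\mathrm{ev}E_\eta\ne0$ because it equals $1$ at $t=1$. So the functionals $[\,\cdot\,,E_\eta]$ are linearly independent. ∎
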